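\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The Kazhdan--Haagerup dichotomy]{A short proof of the Kazhdan--Haagerup dichotomy for Lie groups and algebraic groups}
\author{Claude}
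\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected Lie group, or a linear algebraic group over a local field of characteristic zero, either has the Haagerup Property or has Property (T) relative to a noncompact closed subgroup, and its Lie algebra tells which. We give a short proof of this theorem of Cherix--Cowling--Valette and Cornulier.

The analytic results on which the theorem rests are proved along the way. Groups with infinite centre are handled by the logarithm of one matrix entry, Property (T) for $\Sp(2,1)$ by the mean value property of $|x|^{-2}$ in $\R^4$, and relative Property (T) by counting the roots of a polynomial.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\K$ is a local field of characteristic zero, and Lie algebras have finite dimension over $\K$. When we speak of a Lie group, $\K=\R$. Morphisms, actions and unitary representations of topological groups are continuous.

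Write a Levi decomposition of a Lie algebra as $\g=(\mk{s}_{nc}\oplus\mk{s}_c)\ltimes\mk{r}$, where $\mk{r}$ is the radical, $\mk{s}_{nc}$ is the sum of the simple factors of positive $\K$-rank, and $\mk{s}_c$ is the sum of the others. As in \cite{Cor}, $\g$ is \emph{M-decomposed} when $\mk{s}_{nc}$ centralizes $\mk{r}$.

Let $\mk{v}_n$ be the irreducible $\mk{sl}_2$-module of dimension $n$. The module $\mk{v}_{2n-2}$ carries an invariant symplectic form, unique up to a scalar. Using it as a bracket gives the Heisenberg algebra $\mk{h}_{2n-1}=\mk{v}_{2n-2}\oplus\K$, on which $\mk{sl}_2$ acts by derivations. Our goal is the following result \cite[Theorem 1.10]{Cor}; the two properties involved are defined in \ref{background}.

\begin{thm}\label{main}
Suppose that $G$ is a connected Lie group, or the group $\mathbf{G}(\K)$ of $\K$-points of a linear algebraic $\K$-group, and write $\g$ for its Lie algebra. Then these four conditions are equivalent.
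\begin{itemize}
\item[(i)] $G$ has the Haagerup Property.
\item[(ii)] No noncompact closed subgroup of $G$ has relative Property (T).
\item[(iii)] $\g$ is M-decomposed, its simple factors have $\K$-rank at most one, and, if $\K=\R$, none of them is $\mk{sp}(n,1)$ with $n\ge2$ or $\mk{f}_{4(-20)}$.
\item[(iv)] No subalgebra of $\g$ is isomorphic to $\mk{sl}_2\ltimes\mk{v}_n$ or $\mk{sl}_2\ltimes\mk{h}_{2n-1}$ with $n\ge2$, nor, if $\K=\R$, to $\mk{sp}(2,1)$.
\end{itemize}
\end{thm}

The case of Lie groups goes back to Cherix, Cowling and Valette \cite[Chap.~4]{CCJJV}. The proof in \cite{Cor} begins with a classification of minimal Lie algebras with a reductive action. It then quotes four analytic results: a criterion for relative Property (T) \cite[Proposition 4.1.4]{CCJJV}, Kostant's theorem on $\Sp(2,1)$, the Faraut--Harzallah theorem on $\SO(n,1)$ and $\SU(n,1)$, and, for Lie groups whose semisimple part has infinite centre, the whole implication (iii)$\Rightarrow$(i) from \cite[Chap.~4]{CCJJV}. The later treatment \cite{CorRel} also relies on that chapter.

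We use none of these results. They are replaced by the next three propositions, whose proofs are independent and take about a page or less each.

Let $N$ be the group of $\K$-points of the unipotent group with Lie algebra $\mk{n}=\mk{v}_n$ or $\mk{h}_{2n-1}$, $n\ge 2$. Let $\Sigma$ be $\SL_2(\K)$ or, if $\K=\R$, its universal cover. Choose a highest weight vector $v$ in the nontrivial irreducible summand of $\mk{n}$, and put $\gamma(t)=\exp(tv)\in N$ for $t\in\K$.

\begin{prop}\label{relT}
The pair $(\Sigma\ltimes N,\gamma(\K))$ has Property (T).
\end{prop}

\begin{prop}[Kostant \cite{Kos}]\label{sp}
The group $\Sp(2,1)$ has Property (T).
\end{prop}

\begin{prop}[{\cite[Chap.~4]{CCJJV}}]\label{haag}
A connected Lie group satisfying (iii) has the Haagerup Property.
\end{prop}

Proposition \ref{relT} is known with all of $N$ in place of $\gamma(\K)$ \cite{CCJJV,Cor,CorRel,CWS}, but one line is all that the theorem needs. Its proof estimates a spectral measure, in the manner of Burger and Shalom \cite{Bur,Sha}, and removes the centre by passing to $\pi\otimes\bar\pi$. This last idea is Serre's \cite[Theorem 1.7.11]{BHV}. It was adapted to pairs in \cite{CorRel,CWS}, and the reduction to irreducible representations by convexity appears in \cite[\S2.3]{CorRel}.

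The usual proofs of Proposition \ref{sp} use spherical representations, Fourier analysis on a nilpotent group, or a Bochner formula; see \cite{Kos}, \cite[Chap.~3]{BHV}, \cite{FiH}. We compare the barycentres of two spheres and apply the minimum principle.

For Proposition \ref{haag} we write down a proper function of negative type. It is built from a complex function $\lambda$ whose real part is the function $\log\cosh d$ of Faraut and Harzallah \cite{FH}. The functions $e^{-t\lambda}$ are classical, as coefficients of the analytically continued holomorphic discrete series; see also \cite{Mon} for complex powers of hyperbolic kernels. The point here is that the imaginary part of $\lambda$ controls the centre, even when the semisimple part is not closed. We know no earlier source for this use of $\lambda$, or for the argument with two spheres.

Besides general structure theory and the spectral theorem, we use the list of real simple Lie algebras of rank one, recalled in \ref{factors}, and five standard facts stated in \ref{background}.

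\section{Lie algebras}

\subsection{Subalgebras normalized by $\mk{sl}_2$}

The following lemma is essentially due to Cowling, Dorofaeff, Seeger and Wright \cite[proof of Proposition 8.2]{CDSW}. The argument is a shortened form of the one in \cite[\S2]{Cor}.

\begin{lem}\label{sl2}
Suppose that a subalgebra $\mk{s}\simeq\mk{sl}_2$ of $\g$ normalizes a solvable subalgebra without centralizing it. Then $\g$ contains $\mk{sl}_2\ltimes\mk{v}_n$ or $\mk{sl}_2\ltimes\mk{h}_{2n-1}$ for some $n\ge2$.
\end{lem}

\begin{proof}
In the derived series of the solvable subalgebra, let $\mk{b}$ be the last term not centralized by $\mk{s}$. Pick a nontrivial irreducible submodule $\mk{v}\subseteq\mk{b}$, and let $\mk{z}\subseteq[\mk{b},\mk{b}]$ be the span of the brackets of elements of $\mk{v}$. For $z\in\mk{z}$, the map $\ad z:\mk{v}\to[\mk{b},\mk{b}]$ is $\mk{s}$-equivariant with values in a trivial module, so it vanishes.

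Composition with the bracket embeds $\mk{z}^*$ in the space of invariant alternating forms on $\mk{v}$. As $\mk{v}$ is absolutely irreducible, this space has dimension at most one, and its nonzero elements are nondegenerate. So $\mk{v}\oplus\mk{z}$ is some $\mk{v}_n$ or $\mk{h}_{2n-1}$. Its intersection with $\mk{s}$ is a solvable ideal of $\mk{s}$, hence zero.
\end{proof}

\subsection{Simple factors}\label{factors}

The real simple Lie algebras of rank one are $\mk{so}(n,1)$ for $n\ge3$, $\mk{su}(n,1)$ for $n\ge1$, $\mk{sp}(n,1)$ for $n\ge2$, and $\mk{f}_{4(-20)}$ \cite[Chap.~X]{Hel}. Those of the last two types contain $\mk{sp}(2,1)$; indeed $\mk{f}_{4(-20)}$ has the well-known symmetric subalgebra $\mk{sp}(2,1)\oplus\mk{sp}(1)$.

\begin{cor}\label{ivtoiii}
Condition (iv) implies Condition (iii).
\end{cor}

\begin{proof}
If $\g$ is not M-decomposed, some simple factor of $\mk{s}_{nc}$ acts faithfully on $\mk{r}$. This factor contains $\mk{sl}_2$ by the Jacobson--Morozov theorem, and Lemma \ref{sl2} applies.

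Next let $\mk{s}$ be a simple factor of rank at least two, and $\alpha$ a restricted root. The split Cartan subspace contains an element $h\neq0$ on which all roots are rational and $\alpha(h)=0$. Decompose $\mk{s}=\mk{n}^-\oplus\mk{l}\oplus\mk{n}^+$ according to the sign of the eigenvalues of $\ad h$. The reductive algebra $\mk{l}$ contains the root space of $\alpha$ in its derived algebra, so it contains $\mk{sl}_2$. The Killing form puts the $\mk{l}$-modules $\mk{n}^+$ and $\mk{n}^-$ in duality. The centralizer of $\mk{n}^+$ in $\mk{l}$ therefore also centralizes $\mk{n}^-$; it is then a proper ideal of $\mk{s}$, hence zero. So Lemma \ref{sl2} applies to the nilpotent subalgebra $\mk{n}^+$.

The remaining factors excluded by (iii) contain $\mk{sp}(2,1)$.
\end{proof}

\section{From Lie algebras to algebraic groups and Lie groups}

\begin{lem}\label{integrate}
Let $G$ be as in Theorem \ref{main}, and suppose that (iv) fails. Then, for $(E,U)$ one of the pairs $(\Sigma\ltimes N,\gamma(\K))$ or $(\Sp(2,1),\Sp(2,1))$, there is a morphism $\iota:E\to G$ such that $\iota(U)$ has noncompact closure.
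\end{lem}

\begin{proof}
Let $\mk{e}\subseteq\g$ be a subalgebra listed in (iv). If $\mk{e}=\mk{sl}_2\ltimes\mk{n}$, then its radical $\mk{n}$ equals $[\mk{e},\mk{n}]$, and so acts nilpotently in every finite-dimensional representation of $\mk{e}$.

If $\K=\R$, take for $E$ the simply connected group with Lie algebra $\mk{e}$, and integrate the inclusion; note that $\Sp(2,1)$ is simply connected. Otherwise, embed $\mathbf{G}$ in some $\GL_d$. The resulting representation of $\mk{sl}_2$ integrates to $\SL_2$, and that of $\mk{n}$ exponentiates. This gives an algebraic representation of the semidirect product. Its image is connected with Lie algebra $\mk{e}\subseteq\g$, so it lies in $\mathbf{G}$. Taking $\K$-points gives $\iota$.

Let $v$ be the vector defining $\gamma$ or, for $\mk{sp}(2,1)$, any nonzero nilpotent element. Then $\ad v$ is nilpotent and nonzero on $\g$. Thus $\Ad\iota(\exp tv)=\exp(t\ad v)$ is a nonconstant polynomial in $t\in\K$, and is unbounded.
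\end{proof}

\section{The Kazhdan and Haagerup Properties}

\subsection{Background}\label{background}

Let $G$ be locally compact and $\sigma$-compact, and consider its actions by affine isometries on Hilbert spaces. The \emph{Haagerup Property} means that one of these actions is metrically proper. A subgroup $H$ has \emph{relative Property (T)}, or the pair $(G,H)$ has Property (T), if $H$ fixes a point in each of them. For $H=G$ this is \emph{Property (T)}.

A continuous function $\psi:G\to\C$ is \emph{of negative type} if $\psi(1)=0$, $\psi(g^{-1})=\overline{\psi(g)}$, and $\sum\bar c_jc_k\psi(g_j^{-1}g_k)\le0$ whenever $\sum c_j=0$. Complex values will be essential. These functions have nonnegative real part and form a convex cone stable under complex conjugation. The cone contains $if$ for each morphism $f:G\to\R$. We use the following facts.

\begin{itemize}
\item[(F1)] The real functions of negative type are the functions $g\mapsto\|g\xi-\xi\|^2$ of affine isometric actions. A subgroup with a bounded orbit has a fixed point \cite[\S\S2.2, 2.10]{BHV}.
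\item[(F2)] If $\psi$ is of negative type and $t>0$, then $e^{-t\psi}$ is positive definite (Schoenberg; \cite[Theorem 3.2.2]{BCR}).
\item[(F3)] Every continuous positive definite function with value $1$ at the identity is a limit, uniformly on compact sets, of convex combinations of functions $\langle\pi(\cdot)\xi,\xi\rangle$ with $\pi$ irreducible and $\|\xi\|=1$ (Gelfand--Raikov; \cite[\S C.5]{BHV}).
\item[(F4)] If a closed normal subgroup $L$ has the Haagerup Property and $G/L$ is amenable, then $G$ has the Haagerup Property \cite[Example 6.1.6]{CCJJV}.
\item[(F5)] Let $\K$ be non-Archimedean and $\mathbf{S}$ a connected semisimple $\K$-group. If its $\K$-rank is zero, $\mathbf{S}(\K)$ is compact. If its $\K$-simple factors have rank one, $\mathbf{S}(\K)$ acts on finitely many trees, properly on their product (Bruhat--Tits; see \cite{Tits}).
\end{itemize}

\subsection{Semidirect products}

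\begin{proof}[Proof of Proposition \ref{relT}]
Let $m\ge1$ be the highest weight of the irreducible module $V=N/[N,N]$. The Pontryagin dual $\widehat V\simeq V^*$ is irreducible of dimension $m+1$. We identify it with the space of polynomials $P\in\K[z]$ of degree at most $m$, so that suitable elements $\omega,\tau_t\in\Sigma$ act by
\[
(\omega P)(z)=z^mP(-1/z),\qquad(\tau_tP)(z)=P(z-t).
\]
Choose $t_1,\dots,t_{4m}\in\K$ at mutual distances greater than $2$, and $a\in\Sigma$ lying over $\mathrm{diag}(2,1/2)$. Put $F=\{a,\omega,\tau_{t_1},\dots,\tau_{t_{4m}}\}$.

Let $B$ be the set of nonzero polynomials having a root $z$ with $|z|\le1$ in an algebraic closure of $\K$. It is closed in $\widehat V\smallsetminus\{0\}$. The sets $B$ and $\omega^{-1}B$ cover $\widehat V\smallsetminus\{0\}$. On the other hand, a nonzero polynomial has at most $m$ roots, so it lies in at most $m$ of the $4m$ sets $\tau_{t_j}B$.

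\smallskip
First let $\sigma$ be a unitary representation of $\Sigma\ltimes V$, let $\eta$ be a vector, and put $\varepsilon=\max_{s\in F}\|\sigma(s)\eta-\eta\|$. Let $\Pi$ be the projection-valued measure of $\sigma|_V$. Write $\nu(A)=\|\Pi(A)\eta\|$ and $r=\nu(\widehat V\smallsetminus\{0\})$. Then $\nu^2$ is a measure, and $|\nu(sA)-\nu(A)|\le\varepsilon$ for $s\in F$, since $\sigma(s)\Pi(A)\sigma(s)^{-1}=\Pi(sA)$. The two properties of $B$ give
\[
r/\sqrt2\le\nu(B)+\varepsilon,\qquad\nu(B)\le r/2+\varepsilon.
\]
Hence $r\le10\varepsilon$. As $V$ fixes $\Pi(\{0\})\eta$, we obtain
\begin{equation}\label{abelian}
\|\sigma(y)\eta-\eta\|\le20\varepsilon\qquad(y\in V).
\end{equation}

\smallskip
Now let $\pi$ be an irreducible unitary representation of $\Sigma\ltimes N$ and $\xi$ a unit vector. Put $\varphi(g)=\langle\pi(g)\xi,\xi\rangle$ and $\delta=\max_{s\in F}\|\pi(s)\xi-\xi\|$. The central subgroup $[N,N]$ acts by scalars, so $\sigma=\pi\otimes\bar\pi$ factors through $\Sigma\ltimes V$. For $\eta=\xi\otimes\bar\xi$ we have
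\[
\|\sigma(g)\eta-\eta\|^2=2(1-|\varphi(g)|^2),\qquad
\min_{|c|=1}\|c\pi(g)\xi-\xi\|^2=2(1-|\varphi(g)|).
\]
Thus $\varepsilon\le\sqrt2\,\delta$. By \eqref{abelian}, for each $y\in N$, some unitary multiple $c\pi(y)$ moves $\xi$ by at most $20\sqrt2\,\delta\le29\delta$. Scalars cancel in a commutator, so $\pi(aya^{-1}y^{-1})$ moves $\xi$ by at most $2\delta+58\delta=60\delta$. For $y=\gamma(t)$ this commutator is $\gamma((2^m-1)t)$, which runs over all of $\gamma(\K)$. Squaring,
\begin{equation}\label{linear}
1-\re\varphi(\gamma(t))\le3600\sum_{s\in F}\bigl(1-\re\varphi(s)\bigr)\qquad(t\in\K).
\end{equation}

This inequality is affine in $\varphi$. By (F2) and (F3), it holds for $\varphi=e^{-\psi/k}$, where $\psi$ is any real function of negative type. Multiplying by $k$ and letting $k\to\infty$ gives $\psi(\gamma(t))\le3600\sum_{s\in F}\psi(s)$. We conclude by (F1).
\end{proof}

\subsection{The group $\Sp(2,1)$}

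\begin{proof}[Proof of Proposition \ref{sp}]
The group preserves the form $\langle x,y\rangle=\bar x_0y_0-\bar x_1y_1-\bar x_2y_2$ on the right quaternionic vector space $\HH^3$. It is transitive on $X=\{x:\langle x,x\rangle=1\}$. The compact subgroup $\Sp(1)\times\Sp(2)$ contains the stabilizer of $e_0=(1,0,0)$, and its orbits in $X$ are the level sets of $|x_0|$.

Given an affine isometric action, choose a point $\xi$ fixed by this compact subgroup, and define $f$ on $X$ by $f(ge_0)=g\xi$. Then
\[
\|f(x)-f(y)\|^2=u(|\langle x,y\rangle|)
\]
for a continuous function $u:[1,\infty)\to[0,\infty)$ with $u(1)=0$. We have to show that $u$ is bounded.

For $a\ge1$ and a unit quaternion $q\in S^3$, put
\[
x_{a,q}=(\sqrt a,\sqrt{a-1}\,q,0),\qquad y_{a,q}=(\sqrt a,0,\sqrt{a-1}\,q).
\]
These points of $X$ satisfy
\[
\langle x_{a,q},x_{a,q'}\rangle=\langle y_{a,q},y_{a,q'}\rangle=a-(a-1)\bar qq',\qquad
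\langle x_{a,q},y_{b,q'}\rangle=\sqrt{ab}.
\]
The triangle inequality for the images of $x_{a,1}$, $y_{b,1}$, $x_{a,-1}$ gives $u(2a-1)\le4u(\sqrt{ab})$ for all $a,b\ge1$. So, if $u$ is unbounded, it tends to infinity. Assume that it does.

If $A,A',B,B'$ are independent bounded random vectors, with $A'$ distributed as $A$ and $B'$ as $B$, expanding the squares shows that
\[
\mathbb{E}\|A-B\|^2-\tfrac12\mathbb{E}\|A-A'\|^2-\tfrac12\mathbb{E}\|B-B'\|^2=\|\mathbb{E}A-\mathbb{E}B\|^2\ge0.
\]
Take $A=f(x_{a,q})$ and $B=f(y_{a,q'})$, with $q,q'$ independent and uniform in $S^3$. Writing $dq$ for the uniform probability, we get
\begin{equation}\label{mean}
\int_{S^3}u\bigl(|a-(a-1)q|\bigr)\,dq\le u(a)\qquad(a\ge1).
\end{equation}
The left side is an average over the sphere of centre $a$ and radius $a-1$ in $\HH=\R^4$. The function $|x|^{-2}$ is harmonic on $\R^4\smallsetminus\{0\}$, which contains the corresponding closed ball. So \eqref{mean} also holds for $w(r)=u(r)+Mr^{-2}$, whatever the constant $M$.

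Choose $M$ so large that $w(2)<w(1)$. Since $w$ tends to infinity, it attains its minimum at some $a$, and $w(a)<w(1)$. The continuous function $q\mapsto w(|a-(a-1)q|)$ is everywhere at least $w(a)$, and equals $w(1)$ at $q=1$. Its average thus exceeds $w(a)$, a contradiction.
\end{proof}

\begin{rem}
For $\SU(2,1)$ the same computation gives \eqref{mean} with circles in $\R^2$. There the radial harmonic function is $\log|x|$, which tends to infinity. It is the real part of the function used next.
\end{rem}

\subsection{Proper functions of negative type}

\begin{lem}\label{log}
Let $S$ be the simply connected Lie group with Lie algebra $\mk{so}(n,1)$, $n\ge3$, or $\mk{su}(n,1)$, $n\ge1$, and let $Z$ be its centre. There is a function $\lambda$ of negative type on $S$ such that:
\begin{itemize}
\item[(a)] $\lambda(gz)=\lambda(g)+\lambda(z)$ and $\re\lambda(z)=0$ for $g\in S$, $z\in Z$;
\item[(b)] $\re\lambda$ is proper on $S/Z$;
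\item[(c)] every morphism $Z\to\R$ is a real multiple of $\im\lambda|_Z$.
\end{itemize}
\end{lem}

\begin{proof}
The group $S$ acts on $\C^{n+1}$ through $\SO_0(n,1)$ or $\SU(n,1)$, and preserves $\langle x,y\rangle=\bar x_0y_0-\sum_{j\ge1}\bar x_jy_j$. Write $ge_0=\alpha(g)\,(1,w(g))$, where $|\alpha(g)|\ge1$ and $w(g)$ is in the open unit ball of $\C^n$. As $S$ is simply connected, $\alpha$ has a continuous logarithm $\lambda$ with $\lambda(1)=0$. Denoting by $(\cdot|\cdot)$ the scalar product of $\C^n$, we have
\[
\alpha(g^{-1}h)=\langle ge_0,he_0\rangle=\overline{\alpha(g)}\,\alpha(h)\,\bigl(1-(w(g)|w(h))\bigr).
\]
Taking continuous logarithms on the connected space $S\times S$ gives
\begin{equation}\label{series}
\lambda(g^{-1}h)=\overline{\lambda(g)}+\lambda(h)-\sum_{k\ge1}\frac{(w(g)|w(h))^k}{k}.
\end{equation}
Each term of the series is a positive definite kernel, so $\lambda$ is of negative type.

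An element $z\in Z$ acts by a scalar, so $w(z)=0$ and $|\alpha(z)|=1$. Thus (a) follows from \eqref{series}. Assertion (b) holds because $\log|\alpha|$ is proper on $\SU(n,1)$ and on its closed subgroup $\SO_0(n,1)$. For $\mk{so}(n,1)$, the group $Z$ is finite and (c) is trivial. For $\mk{su}(n,1)$, it contains $\pi_1(\SU(n,1))\simeq\Z$ with finite index, and $\lambda=2\pi i$ on the class of the loop $\mathrm{diag}(e^{it},e^{-it},1,\dots,1)$. This proves (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{haag}]
By (iii), $\g$ is the direct product of $\mk{s}_{nc}$ and $\mk{s}_c\ltimes\mk{r}$. The simply connected group $S$ with Lie algebra $\mk{s}_{nc}$ is a product of groups as in Lemma \ref{log}. Regard their functions $\lambda_j$ as functions on $S$. Let $Z$ be the centre of $S$ and $p:S\to G$ the natural morphism. Put
\[
C=\overline{p(Z)},\qquad L=p(S)\,C.
\]
The subgroup $C$ is central in $G$, since $p(Z)$ acts trivially on $\g$. The adjoint action on $\mk{s}_{nc}$ gives a morphism $G/C\to S/Z$, which is a left inverse of the morphism $S/Z\to G/C$ induced by $p$. The latter therefore has closed image, so $L$ is closed. It is normal, and $G/L$ is amenable because its Lie algebra is a quotient of $\mk{s}_c\ltimes\mk{r}$. By (F4) it is enough to treat $L$.

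The same left inverse shows that $p^{-1}(C)=Z$. So, by the open mapping theorem, $L$ is the quotient of $S\times C$ by $\{(z,p(z)^{-1}):z\in Z\}$. In particular
\[
\Lambda_0(p(s)c)=\sum_j\re\lambda_j(s)
\]
is a function of negative type on $L$. Next let $f:C\to\R$ be a morphism. By (c), there are real numbers $t_j$ with $f\circ p=\sum_jt_j\im\lambda_j$ on $Z$. Define
\[
\Lambda_f(p(s)c)=if(c)+\sum_j\bigl(|t_j|\re\lambda_j(s)+it_j\im\lambda_j(s)\bigr).
\]
By (a), the right side is unchanged when $(s,c)$ is replaced by $(sz,cp(z)^{-1})$. Its $j$-th summand is $|t_j|\lambda_j$ or $|t_j|\bar\lambda_j$. So $\Lambda_f$ is a well-defined function of negative type on $L$.

The abelian Lie group $C$ has a dense finitely generated subgroup, so it is compactly generated. It is thus the product of some $\R^a\times\Z^b$ with a compact group, and there is a proper morphism $(f_1,\dots,f_d):C\to\R^d$. Write $\Lambda_k=\Lambda_{f_k}$. Then $(\Lambda_0,\dots,\Lambda_d):L\to\C^{d+1}$ is proper. Indeed, by (b), the elements on which $\Lambda_0$ is at most a given bound can be written $p(s)c$ with $s$ in a fixed compact set. Bounds on the other $\Lambda_k$ then bound the $f_k(c)$, and confine $c$ to a compact set.

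Finally, for $\re\zeta\ge0$,
\[
\re\sqrt\zeta=\frac1{2\sqrt\pi}\int_0^\infty(1-\re e^{-t\zeta})\,t^{-3/2}\,dt
\quad\text{and}\quad\re\sqrt\zeta\ge\sqrt{|\zeta|/2}.
\]
With (F2), this shows that $\sum_{k=0}^d\re\sqrt{\Lambda_k}$ is a proper real function of negative type on $L$. We conclude by (F1).
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii) In a metrically proper action, stabilizers are compact.

(ii)$\Rightarrow$(iv) If (iv) fails, let $\iota:E\to G$ and $U$ be given by Lemma \ref{integrate}. By Proposition \ref{relT} or \ref{sp}, every affine isometric action of $G$ on a Hilbert space has a point fixed by $\iota(U)$, hence by its closure. This closure is noncompact, so (ii) fails.

(iv)$\Rightarrow$(iii) This is Corollary \ref{ivtoiii}.

(iii)$\Rightarrow$(i) For connected Lie groups this is Proposition \ref{haag}. If $G=\mathbf{G}(\R)$ or $\mathbf{G}(\C)$, then $G$ is a Lie group with finitely many components. Its real Lie algebra satisfies (iii), because the only complex simple Lie algebra of rank one is $\mk{sl}_2(\C)\simeq\mk{so}(3,1)$. So Proposition \ref{haag} and (F4) apply.

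Let $\K$ be non-Archimedean. By (F4) we may assume that $\mathbf{G}$ is connected. The semisimple ideal $\mk{s}_{nc}$ is the Lie algebra of a connected normal $\K$-subgroup $\mathbf{S}$ \cite[\S7]{Bor}. The quotient $G/\mathbf{S}(\K)$ is an open subgroup of $(\mathbf{G}/\mathbf{S})(\K)$. The latter is solvable-by-compact by (F5), hence amenable. By (F4) it remains to treat $\mathbf{S}(\K)$.

Choose a vertex $o_j$ in each of the trees given by (F5). The distance between two vertices of a tree is the squared $\ell^2$-distance between the indicator functions of the edge sets joining them to a base vertex. Hence $g\mapsto\sum_jd(o_j,go_j)$ is of negative type. It is proper on $\mathbf{S}(\K)$, and (F1) ends the proof.
\end{proof}

\end{document}
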